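\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Example}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\aT}{\angle_T}

\begin{document}

\title[Moebius rigidity in Hadamard manifolds]{Moebius rigidity of higher rank boundaries in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We study embeddings of the ideal boundary of an irreducible higher rank symmetric space into the boundary of an arbitrary Hadamard manifold. We show that a continuous embedding which preserves the Tits metric either has a center or multiplies all cross ratios by a single constant. No group action is assumed, and the target may have any dimension and rank. The constant satisfies a sharp inequality in terms of the curvature of the target, and in the equality case the map extends to a totally geodesic embedding. This is a higher rank counterpart of Bourdon's theorem on Moebius embeddings. The map also extends when the apartments bound unique flats.

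\section{Introduction}

The cross ratio on the boundary of a rank one symmetric space remembers the space in a strong sense. Bourdon \cite{Bourdon} proved that every Moebius embedding of such a boundary into the boundary of a $\mathrm{CAT}(-1)$ space extends to an isometric embedding, the symmetric metric being normalized to have maximal curvature $-1$. The strength of this theorem is that the target is essentially arbitrary and that no group is involved.

Beyrer \cite{Beyrer} constructed cross ratios on the boundaries of higher rank symmetric spaces, one for each type $\xi$ in the Weyl chamber. He showed that Moebius bijections between the chamber sets of two such spaces come from isometries, up to rescaling factors. This leaves open the question which Bourdon's theorem answers in rank one: what can be said about an \emph{embedding} of the boundary, when the target is not known to be symmetric? The classical tools are not available here. The image is not the whole boundary of the target, its apartments may bound large families of flats, and there is no lattice over which a Bochner formula could be integrated. In this paper we treat this question for Riemannian targets.\medskip

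Throughout, $X$ is an irreducible symmetric space of non-compact type and rank $r\geq 2$, and $Y$ is a Hadamard manifold. A \emph{Tits embedding} is a map $f:\di X\to\di Y$ which is continuous for the cone topologies and preserves the Tits angle $\aT$. A \emph{center} of $f$ is a point $\zeta\in\di Y$ with $\aT(\zeta,f(\theta))\leq\pi/2$ for all $\theta\in\di X$. Excluding centers plays the role that excluding fixed points at infinity plays in superrigidity.

\begin{thmx}\label{thmA}
Let $f:\di X\to\di Y$ be a Tits embedding without center. Then there is a constant $\kappa=\kappa(f)>0$ such that
\[
f^{*}\cro_Y=\kappa\cdot\cro_{\xi}\qquad\text{for every type }\xi .
\]
Moreover, for every $x\in X$ there are a point $y\in Y$ and a linear isometric embedding $\Psi:T_xX\to T_yY$ such that $f$ sends the endpoint of the ray with initial vector $v$ to the endpoint of the ray with initial vector $\Psi v$.
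\end{thmx}

Thus in higher rank the Moebius property is a conclusion rather than a hypothesis. The second theorem gives the extension to the interior. We denote by $-b^2$ the minimum of the sectional curvature of $X$. We say that $f$ \emph{extends} if it is the boundary map of an embedding $X\to Y$ which multiplies all distances by $\kappa(f)$; such an embedding is totally geodesic.

\begin{thmx}\label{thmB}
Let $f:\di X\to\di Y$ be a Tits embedding without center.
\begin{enumerate}
\item If the image of no apartment bounds two different flats, then $f$ extends.
\item If $\sec_Y\geq-a^2$ with $a>0$, then $\kappa(f)\geq b/a$. If equality holds, then $f$ extends.
\end{enumerate}
\end{thmx}

In particular, suppose that the curvature of $Y$ lies in the same interval $[-b^2,0]$ as that of $X$. Then every Tits embedding without center which preserves cross ratios is the boundary map of an isometric embedding. We record two consequences.

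\begin{corx}\label{corC}
Let $Y$ be real analytic with cocompact isometry group, and assume that $Y$ contains no flat of dimension $r+1$. Then every Tits embedding $\di X\to\di Y$ extends.
\end{corx}

\begin{corx}\label{corD}
Let $\varphi:X\to Y$ be a map which changes distances by a bounded additive amount. Then $\varphi$ induces a Tits embedding $f$. If $f$ has no center and $\sec_Y\geq-b^2$, then there is an isometric embedding $F:X\to Y$ with $d(F(x),\varphi(x))=O\big(1+\sqrt{d(o,x)}\big)$, where $o\in X$ is any basepoint.
\end{corx}

Both theorems fail in rank one. Every topological embedding $\di\mathbb H^2\to\di\mathbb H^3$ is a Tits embedding without center, and most of them are not Moebius. Continuity is needed as well, as one sees by letting a discontinuous automorphism of $\mathbb C$ act on the building of $\mathrm{SL}(3,\mathbb C)$. Finally, some hypothesis as in Theorem \ref{thmB} is necessary: there are Tits embeddings without center which do not extend (Example \ref{ex}). If $Y$ is symmetric, it nevertheless contains a canonical totally geodesic copy of $X$ (Proposition \ref{prop sym}). We do not know whether this remains true for every Hadamard manifold. We also leave open the case of singular $\mathrm{CAT}(0)$ targets, since our argument needs Euclidean tangent spaces.\medskip

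Concerning the proofs: We take the barycenter $y\in Y$ of the images of the vertices of the building and look at $f$ from $y$. This gives functions of mean zero on the flag manifolds, with values in $T_yY$. The main point is a sharp inequality for such functions, together with its equality case (Proposition \ref{prop ineq}). It says that their correlation is at most that of linear functions, and it replaces the Bochner formula. As $f$ does not increase angles, equality must hold, which produces $\Psi$ and many flats. The perspectivities of the building then identify the cross ratio. For the second part of Theorem \ref{thmB}, Toponogov's theorem determines the Jacobi fields along the longest roots, and linearity spreads this to all roots.\medskip

The paper is organized as follows. Section 2 fixes notation. Section 3 contains the inequality, and section 4 applies it at the barycenters. Theorem \ref{thmA} is completed in section 5. In section 6 we prove Theorem \ref{thmB} and the corollaries.\medskip

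\textsc{Related Work:} Rigidity for \emph{bijections} of higher rank boundaries goes back to Mostow and to Gromov \cite{BGS}; see Leeb \cite{Leeb} for geodesically complete, locally compact $\mathrm{CAT}(0)$ spaces. The use of perspectivities in section 5 follows the idea of Leeb's holonomy groupoid. Kleiner and Leeb \cite{KL} classified closed top dimensional subbuildings in boundaries of symmetric spaces, and Fisher and Whyte \cite{FW} studied embeddings between symmetric spaces of equal rank. In these two works the target is a model space of the same rank. General non-positively curved targets appear in geometric superrigidity \cite{JY,MSY}, where the map is equivariant under a lattice. In rank one, Monod and Py \cite{MP} found embeddings into the boundary of the infinite dimensional hyperbolic space which multiply the cross ratio by any $\kappa\in(0,1)$; so the analogue of our inequality fails there. Barycenters of measures at infinity are used as in \cite{BCG,KLM}. Bounding angles between spaces of fixed vectors, and applying the bound in the tangent space at a barycenter, is modeled on Garland's method for finite links \cite{Garland,DJ,Kassabov,Pansu}.

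\section{Preliminaries}

\textsc{Hadamard manifolds} \cite{BGS,BH}: For $\theta\in\di Y$ we write $b_\theta(z)=\lim_{t\to\infty}d(z,\gamma(t))-t$, where $\gamma$ is the ray to $\theta$ from a chosen basepoint.\footnote{With this sign $b_\theta$ decreases towards $\theta$.} The function $b_\theta$ is convex and depends continuously on $\theta$, and $-\mathrm{grad}\,b_\theta$ is the unit vector field pointing to $\theta$. Along a ray to $\zeta$ it has asymptotic slope $-\cos\aT(\theta,\zeta)$. The Tits angle is lower semicontinuous in the cone topology, and the Euclidean cone over $(\di Y,\aT)$ is $\mathrm{CAT}(0)$. For two rays from a point $y$, all comparison angles at $y$ lie between the angle of the rays and the Tits angle of their endpoints.\medskip

\textsc{Cross ratios} \cite{Beyrer}: The Gromov product of $\theta,\theta'\in\di Y$ is
\[
(\theta|\theta')_y=\lim_{t\to\infty}t-\tfrac12 d(\gamma_{y\theta}(t),\gamma_{y\theta'}(t))\in[0,\infty].
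\]
It vanishes exactly when the two rays form a geodesic, and it is infinite if $\aT(\theta,\theta')<\pi$. If $\theta,\theta'$ are joined by a geodesic, then $b_\theta+b_{\theta'}$ attains its minimum there, and the triangle inequality gives
\begin{equation}\label{eq gromov}
2(\theta|\theta')_y=b_\theta(y)+b_{\theta'}(y)-\min(b_\theta+b_{\theta'}).
\end{equation}
The cross ratio is
\[
\cro_Y(\theta_1,\theta_1',\theta_2,\theta_2')=-(\theta_1|\theta_1')_y-(\theta_2|\theta_2')_y+(\theta_1|\theta_2')_y+(\theta_2|\theta_1')_y .
\]
The cross ratio $\cro_\xi$ is the restriction of $\cro_X$ to points $\theta_k$ of type $\xi$ and points $\theta_k'$ of the opposite type $\iota\xi$.\medskip

\textsc{Symmetric spaces} \cite{Eberlein}: Let $G=\mathrm{Iso}_0(X)$, let $K$ be the stabilizer of $o\in X$, and let $\g=\kk+\p$ with $\p=T_oX$. The group $G$ is simple and $K$ is connected. Fix a maximal abelian subspace $\am\subset\p$, with restricted root spaces $\g_\alpha$ and Weyl group $W$, and identify $\am$ with its dual. Let $M$ be the centralizer of $\am$ in $K$. There are orthogonal decompositions
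\[
\kk=\mm\oplus\bigoplus_{\alpha>0}\kk_\alpha,\qquad \p=\am\oplus\bigoplus_{\alpha>0}\p_\alpha ,
\]
and isometries $\kk_\alpha\to\p_\alpha$, $Z\mapsto\hat Z$, with $[H,Z]=\alpha(H)\hat Z$ for $H\in\am$. We put $\kk_{-\alpha}=\kk_\alpha$ and $\p_{-\alpha}=\p_\alpha$. The longest roots have length $b$. We will use Kostant's theorem \cite{Kostant} that $M$ is transitive on the unit sphere of every $\g_\alpha$ of dimension at least two. In particular each $\g_\alpha$ is $M$-irreducible.

Let $\xi_1,\ldots,\xi_r\in\am$ be the unit vectors on the edges of the positive Weyl sector, and let $K_i$ be the stabilizer of $\xi_i$ in $K$.\medskip

\textsc{The building at infinity:} We identify $\di X$ with the unit sphere of $\p$. Its vertices are the points $k\xi_i$ with $k\in K$. We say that an apartment passes \emph{through} $x\in X$ if its flat contains $x$, and we write $s_x$ for the geodesic symmetry at $x$. The simplices opposite to a given one form an open and dense set of full measure in their flag manifold.

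The set of chambers containing a panel $\pi$ is denoted by $\Res(\pi)$. The stabilizer of $\pi$ in $G$ acts $2$-transitively on it, and the stabilizer in $K$ acts transitively. Let $\pi,\pi'$ be opposite panels. For each $c\in\Res(\pi)$ exactly one chamber $c'\in\Res(\pi')$ is not opposite to $c$. The bijection $c\mapsto c'$ is called a \emph{perspectivity}.\medskip

\textsc{Busemann functions on flats:} In the Euclidean cone over $\di X$, every apartment $A$ spans a Euclidean vector space $V_A$. The sum $v+w$ of two vectors does not depend on the apartment containing them, as it is twice their midpoint. Given a Tits embedding $f$ and $v=t\theta$ with $t\geq0$, we set $B_v=t\,b_{f(\theta)}$. A flat $E\subset Y$ with $\di E=f(A)$ is an affine space over $V_A$.

\begin{Lem}\label{lem flat}
Let $E\subset Y$ be a flat with $\di E=f(A)$ and let $v,w\in V_A$. Then $B_v(z')-B_v(z)=-\langle v,z'-z\rangle$ for $z,z'\in E$. The function $B_v+B_w-B_{v+w}$ is constant on $E$, and this constant is its minimum on $Y$.
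\end{Lem}

\begin{proof}
The first formula is Euclidean geometry, and it implies the constancy. Let $z_0\in E$ and $z\in Y$. By the $\mathrm{CAT}(0)$ inequality, $v\mapsto d(z,z_0+v)^2-|v|^2$ is convex on $V_A$. Hence
\[
B_v(z)-B_v(z_0)=\lim_{t\to\infty}\frac{d(z,z_0+tv)^2-t^2|v|^2}{2t}
\]
is convex and positively homogeneous in $v$. It is therefore subadditive, which is the last claim.
\end{proof}

\section{An inequality for the vertices of a chamber}

\begin{Prop}\label{prop ineq}
Let $V$ be a real Hilbert space with a continuous orthogonal representation of $K$ which has no non-zero invariant vector. For $i=1,\ldots,r$ let $u_i\in V$ be fixed by $K_i$. Then
\begin{equation}\label{eq ineq}
2\langle u_i,u_j\rangle\leq\langle\xi_i,\xi_j\rangle\big(\|u_i\|^2+\|u_j\|^2\big).
\end{equation}
If equality holds for all $i,j$, then there is a $K$-equivariant linear map $\Phi:\p\to V$ with $\Phi(\xi_i)=u_i$ for all $i$.
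\end{Prop}

\begin{proof}
Let $\Omega=-\sum Z^2$ be the Casimir operator of $\kk$, where $Z$ runs through an orthonormal basis adapted to $\kk=\mm\oplus\bigoplus\kk_\alpha$. The space $V$ is the orthogonal sum of the eigenspaces of $\Omega$, and $\kk$ acts on each of them by bounded operators. All eigenvalues are positive, because $K$ is connected. Since at most one eigenspace contains a copy of the irreducible representation $\p$, it is enough to prove both claims when $\Omega=\Lambda\cdot\mathrm{id}$ with $\Lambda>0$.\medskip

\emph{The inequality.} Put $n_\alpha(u_i)=\sum\|Zu_i\|^2$, summed over the basis of $\kk_\alpha$. The vector $u_i$ is annihilated by $\mm$ and by all $\kk_\alpha$ with $\alpha(\xi_i)=0$. Thus $\Lambda\|u_i\|^2=\sum_{\alpha(\xi_i)>0}n_\alpha(u_i)$. The stabilizer $W_i$ of $\xi_i$ in $W$ is represented in $K_i$. It therefore permutes the roots with $\alpha(\xi_i)>0$ and preserves the numbers $n_\alpha(u_i)$ and $\alpha(\xi_i)$. The only $W_i$-fixed vectors in $\am$ are the multiples of $\xi_i$, so
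\begin{equation}\label{eq average}
\sum_{\alpha(\xi_i)>0}\frac{n_\alpha(u_i)}{\alpha(\xi_i)}\,\alpha=\Lambda\|u_i\|^2\,\xi_i ,
\end{equation}
where the factor is found by pairing with $\xi_i$. Now consider
\[
S=\sum_{\alpha}\ \sum_{Z}\ \alpha(\xi_i)\alpha(\xi_j)\left\|\frac{Zu_i}{\alpha(\xi_i)}-\frac{Zu_j}{\alpha(\xi_j)}\right\|^2 ,
\]
where $\alpha$ runs through the roots which are positive on both $\xi_i$ and $\xi_j$, and $Z$ runs through the basis of $\kk_\alpha$. Expand the square. The two pure terms are computed by \eqref{eq average}, and the mixed term is $-2\langle\Omega u_i,u_j\rangle$. This gives
\[
0\leq S=\Lambda\Big(\langle\xi_i,\xi_j\rangle\big(\|u_i\|^2+\|u_j\|^2\big)-2\langle u_i,u_j\rangle\Big).
\]

\emph{The equality case.} If $S=0$ for all $i,j$, then for $Z\in\kk_\alpha$ the vector $Zu_i/\alpha(\xi_i)$ is the same for all $i$ with $\alpha(\xi_i)>0$. So we can define a linear map $\Phi:\p\to V$ by $\Phi(\xi_i)=u_i$ and $\Phi(\hat Z)=-Zu_i/\alpha(\xi_i)$. We have to show that
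\[
T(Z,v):=Z\Phi(v)-\Phi([Z,v]),\qquad Z\in\kk,\ v\in\p,
\]
vanishes. By construction $T(\kk,\am)=0$. The Jacobi identity gives
\begin{equation}\label{eq cocycle}
T([Z,Z'],v)=ZT(Z',v)-Z'T(Z,v)+T(Z,[Z',v])-T(Z',[Z,v]).
\end{equation}
For $v=H\in\am$ this reads $T(Z,[Z',H])=T(Z',[Z,H])$. Taking $Z\in\mm$, we get $T(\mm,\p)=0$. Taking $Z\in\kk_\alpha$ and $Z'\in\kk_\beta$, we get $\beta(H)T(Z,\hat Z')=\alpha(H)T(Z',\hat Z)$ for all $H$. Hence $T(\kk_\alpha,\p_\beta)=0$ whenever $\alpha,\beta$ are not proportional.

It remains to treat $t=T(Z',v)$ with $Z'\in\kk_\alpha$, $v\in\p_\beta$ and $\beta\in\R\alpha$. Let $Z\in\kk_\delta$ with $\delta\notin\R\alpha$. Then $[Z,Z']$ and $[Z,v]$ only involve roots outside $\R\alpha$, while $[Z',v]$ only involves $\am$ and roots in $\R\alpha$. So all terms of \eqref{eq cocycle} other than $Zt$ vanish, and $Zt=0$.

We claim that the subalgebra $\mathfrak l$ generated by these $\kk_\delta$ is all of $\kk$. Then $t$ is $K$-invariant, hence zero, and the proof is complete. The subalgebra $\mathfrak l$ is normalized by the centralizer $\kk'$ of $\ker\alpha$ in $\kk$, and $\kk=\kk'+\mathfrak l$. So $\mathfrak l$ is an ideal. Its orthogonal complement lies in $\kk'$ and commutes with $\mathfrak l$. Let $Z_0$ be in this complement. Then $\mathrm{ad}\,Z_0$ preserves the weight spaces of $\ker\alpha$, and $\g_\delta,\g_{-\delta}$ lie in different ones. As $Z_0$ commutes with $\kk_\delta$, it commutes with $\g_{\pm\delta}$. The spaces $\g_\delta$ with $\delta\notin\R\alpha$ generate an ideal of $\g$, which is non-zero since $r\geq2$. Because $\g$ is simple, $Z_0$ is central in $\g$, so $Z_0=0$.
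\end{proof}

\section{Barycenters}

Let $\nu_{o,i}$ be the $K$-invariant probability measure on the vertices of type $\xi_i$, and put $\nu_o=\sum_i\nu_{o,i}$. Define $\nu_{x,i}$ and $\nu_x$ in the same way for every $x\in X$. The measure $\nu_x$ is invariant under $s_x$. For a continuous map $f:\di X\to\di Y$ we consider the convex function
\[
\mathcal B_x(z)=\int b_{f(\theta)}(z)\,d\nu_x(\theta),
\]
and we denote by $C_x\subset Y$ the set of its minimum points.

\begin{Lem}\label{lem proper}
Let $f$ be a Tits embedding without center. Then every $C_x$ is non-empty and compact. If $x_n\to x$ and $y_n\in C_{x_n}$, then a subsequence of $(y_n)$ converges to a point of $C_x$.
\end{Lem}

\begin{proof}
We first show that $\mathcal B_x$ is not bounded above along any ray. Suppose it is, along a ray to $\zeta$, and put $h(\theta)=\cos\aT(\zeta,f(\theta))$. Taking asymptotic slopes gives $\int h\,d\nu_x\geq0$.

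The cone over $\di Y$ is $\mathrm{CAT}(0)$ and $f$ embeds each $V_A$ isometrically into it. So the homogeneous extension of $h$ is concave on each $V_A$. It follows that $h(\theta)+h(\theta')\leq0$ for opposite points, and that the sum of $h$ over a $W$-orbit in an apartment is at most zero. Averaging over the apartments through $x$ gives $\int h\,d\nu_{x,i}\leq0$ for each $i$. Hence all these integrals vanish, and $h(s_x\theta)=-h(\theta)$ almost everywhere.

For almost every pair $\theta,\theta_1$ of vertices of the same type, $\theta_1$ is opposite to $s_x\theta$, and thus $h(\theta_1)\leq h(\theta)$. So $h$ is almost everywhere constant on each type, and the constant is zero. By upper semicontinuity $h\geq0$ at all vertices, and by concavity $h\geq0$ everywhere. Thus $\zeta$ is a center, a contradiction.

Therefore the convex function $\mathcal B_x$ has compact sublevel sets, which gives the first claim. For the second, note that $\mathcal B_x(z)$ is continuous in $(x,z)$, and that $\mathcal B_{x_n}\leq0$ on the segment from the basepoint to $y_n$. If $(y_n)$ were unbounded, then $\mathcal B_x\leq0$ along a limit ray. So $(y_n)$ is bounded, and its limit points minimize $\mathcal B_x$.
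\end{proof}

The next proposition only needs $f$ to be $1$-Lipschitz.

\begin{Prop}\label{prop linear}
Let $f:\di X\to\di Y$ be continuous, assume that $f$ does not increase Tits angles, and let $y\in C_x$. Then there is a linear isometric embedding $\Psi:T_xX\to T_yY$ which induces $f$ as in Theorem \ref{thmA}. For every apartment $A$ through $x$, the map $\exp_y\circ\Psi$ sends the tangent space of its flat isometrically onto a flat through $y$ with boundary $f(A)$.
\end{Prop}

\begin{proof}
We may assume $x=o$. Let $N(\theta)\in T_yY$ be the unit vector pointing to $f(\theta)$. If $\theta,\theta'\in\p$ lie in a common chamber, then
\begin{equation}\label{eq angles}
\langle N(\theta),N(\theta')\rangle\geq\cos\aT(f(\theta),f(\theta'))\geq\langle\theta,\theta'\rangle .
\end{equation}
Let $K$ act on $L^2(K,T_yY)$ by right translations. The continuous function $u_i(k)=N(k\xi_i)$ has norm one and is fixed by $K_i$. Write $u_i=m_i+u_i^0$, where $m_i\in T_yY$ is its mean. Since $y$ is a critical point of $\mathcal B_o$, we have $\sum_im_i=0$. Note that $\langle\xi_i,\xi_j\rangle\geq0$. By \eqref{eq angles} and Proposition \ref{prop ineq}, applied to the functions of mean zero,
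\begin{equation}\label{eq chain}
\langle\xi_i,\xi_j\rangle\leq\langle u_i,u_j\rangle\leq\langle m_i,m_j\rangle+\tfrac12\langle\xi_i,\xi_j\rangle\big(\|u_i^0\|^2+\|u_j^0\|^2\big)\leq\langle m_i,m_j\rangle+\langle\xi_i,\xi_j\rangle .
\end{equation}
Thus $\langle m_i,m_j\rangle\geq0$ for all $i,j$. Together with $\sum m_i=0$ this forces all $m_i$ to vanish. Consequently equality holds throughout \eqref{eq chain}.

By Proposition \ref{prop ineq} there is an equivariant linear map $\Phi:\p\to L^2(K,T_yY)$ with $\Phi(\xi_i)=u_i$. Its image is a finite dimensional invariant subspace, so it consists of continuous functions. Put $\Psi(v)=\Phi(v)(e)$. Equivariance gives $\Psi(k\xi_i)=N(k\xi_i)$ for all $k$ and $i$. Equality in the first step of \eqref{eq chain} means that $\langle N(k\xi_i),N(k\xi_j)\rangle=\langle\xi_i,\xi_j\rangle$ for all $k$. So $\Psi$ is isometric on each $k\am$, and hence on $\p$.

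Any unit vector $\theta\in\p$ is a combination $\sum a_i\theta_i$ of the vertices of a chamber containing it, with $a_i\geq0$. By \eqref{eq angles},
\[
\langle N(\theta),\Psi\theta\rangle=\sum a_i\langle N(\theta),N(\theta_i)\rangle\geq\sum a_i\langle\theta,\theta_i\rangle=1 .
\]
Therefore $N(\theta)=\Psi\theta$.

Finally let $\theta,\theta'\in k\am$. The rays from $y$ to $f(\theta)$ and $f(\theta')$ meet at the angle $\aT(\theta,\theta')$, which is at least $\aT(f(\theta),f(\theta'))$. So all their comparison angles are equal to $\aT(\theta,\theta')$. This says that $\exp_y\circ\Psi$ preserves distances on $k\am$.
\end{proof}

\section{Cross ratios}

From now on $f$ is a Tits embedding without center. We fix $y_0\in C_o$ and normalize the Busemann functions of $X$ and $Y$ at $o$ and $y_0$, respectively. We write $B^X_v$ for the functions $B_v$ belonging to the identity of $\di X$.

By section 4, the image of every apartment bounds a flat. So for any two vectors $v,w$ in the cone over $\di X$ we can set
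\[
m(v,w)=\min_Y\,(B_v+B_w-B_{v+w}),
\]
and we define $m^X$ in the same way in $X$. By Lemma \ref{lem flat} and Proposition \ref{prop linear},
\begin{equation}\label{eq evaluate}
m(v,w)=(B_v+B_w-B_{v+w})(y)
\end{equation}
whenever $y\in C_x$ and $v,w$ lie in an apartment through $x$. In particular $m(v,w)=0$ if $v,w$ lie in an apartment through $o$, and hence if they lie in a common chamber. For opposite points, $m(\theta,\theta')=-2(f(\theta)|f(\theta'))_{y_0}$ by \eqref{eq gromov}.

The function $m$ is continuous on every $G$-orbit of pairs. Indeed, let $g_n\to e$ in $G$. Then evaluate $m(g_nv,g_nw)$ by \eqref{eq evaluate} at points of $C_{g_nx}$, and use Lemma \ref{lem proper}.

Fix $i$, and let $\gamma$ be the simple root with $\gamma(\xi_i)>0$. For a chamber $c$, let $v_c$ be its vertex of type $\xi_i$ and $v^c$ its vertex of type $\iota\xi_i$. The face of $c$ which does not contain $v_c$ will be called an \emph{$i$-panel}. Let $\pi$ be an $i$-panel and let $c\neq d$ be in $\Res(\pi)$. Then $p_\pi:=v_c+v_d$ lies in the cone over $\pi$ and depends only on $\pi$. We set $q(c,d)=m(v_c,v_d)$ and
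\[
Q(c_1,c_2,c_3,c_4)=q(c_1,c_2)+q(c_3,c_4)-q(c_1,c_4)-q(c_3,c_2),
\]
and we define $q^X,Q^X$ accordingly.

We will use the following elementary fact. A symmetric function $t$ on the pairs of distinct elements of $\Res(\pi)$, for which the above alternating sum vanishes, has the form $t(c,d)=u(c)+u(d)$. The function $u$ is unique, being given by $2u(c)=t(c,d)+t(c,e)-t(d,e)$.

\begin{Lem}\label{lem persp}
Let $\pi'$ be opposite to the $i$-panel $\pi$, and let $c\mapsto c'$ be the perspectivity. There is a function $e$ on $\Res(\pi)$ such that
\begin{equation}\label{eq persp}
m(v_d,v^{c'})=q(c,d)+e(c)\qquad\text{for all }c\neq d\text{ in }\Res(\pi).
\end{equation}
Moreover $Q$ is invariant under $G$.
\end{Lem}

\begin{proof}
The chambers $d$ and $c'$ are opposite, and their apartment $A$ contains $c$. In $V_A$ we have $v^{c'}=-v_d=v_c-p_\pi$. Put $e(c)=m(v^{c'},p_\pi)$, which does not depend on $d$. On a flat with boundary $f(A)$, Lemma \ref{lem flat} gives
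\[
B_{v^{c'}}=B_{v_c}-B_{p_\pi}+e(c).
\]
Adding $B_{v_d}$ yields \eqref{eq persp}.

Exchanging the roles of $\pi$ and $\pi'$, we also get $m(v_d,v^{c'})=m(v^{c'},v^{d'})+e'(d')$ for some function $e'$. So $q(c,d)$ and $m(v^{c'},v^{d'})$ differ by a function of $c$ plus a function of $d$. Hence perspectivities preserve the alternating sums.

Let $g$ lie in the unipotent radical of the stabilizer of $\pi'$. Then $g$ fixes $\Res(\pi')$ pointwise. So for every $\pi$ opposite to $\pi'$, the map $g:\Res(\pi)\to\Res(g\pi)$ is a composition of two perspectivities, and it preserves $Q$. By continuity $g$ preserves $Q$ on the residues of all $i$-panels. As $\pi'$ varies, these elements generate a non-trivial normal subgroup of $G$, which is all of $G$.
\end{proof}

\begin{Lem}\label{lem residue}
There is $\kappa_i\in\R$ with $Q=\kappa_iQ^X$.
\end{Lem}

\begin{proof}
By $G$-invariance it is enough to consider the $i$-panel $\pi$ of the positive chamber $c_0$. Let $P_\pi\subset G$ and $K_\pi\subset K$ be its stabilizers, and let $P$ be the stabilizer of $c_0$. Since $Q$ is invariant, there is a unique continuous cocycle $\rho:P_\pi\times\Res(\pi)\to\R$ with
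\[
q(gc,gd)-q(c,d)=\rho(g,c)+\rho(g,d).
\]
Replace $q$ by its average over $K_\pi$. This does not change $Q$, and now $\rho$ vanishes on $K_\pi$. As $P_\pi=K_\pi P$, the cocycle is then determined by the character $\rho(\cdot,c_0)$ of $P$. This character vanishes on $M$ and on the unipotent radical of $P$. It also vanishes on $\exp(\ker\gamma)$, which acts trivially on $\Res(\pi)$. So it is a multiple of $\gamma$.

The same applies to $q^X$, which is already $K_\pi$-invariant. Its character is non-zero: otherwise $q^X$ would be $P_\pi$-invariant and thus constant, whereas $q^X(c,d)\to-\infty$ as $d\to c$. Hence $q-\kappa_iq^X$ is $P_\pi$-invariant for some $\kappa_i$. It is constant by $2$-transitivity.
\end{proof}

The following proposition completes the proof of Theorem \ref{thmA}. Note that for non-opposite points the Gromov products are infinite in both spaces.

\begin{Prop}\label{prop moebius}
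There is $\kappa>0$ such that
\begin{equation}\label{eq busemann}
b_{f(\theta)}(y)=\kappa\,b_\theta(x)\qquad\text{for all }x\in X,\ y\in C_x,\ \theta\in\di X .
\end{equation}
Moreover $(f(\theta)|f(\theta'))_{y_0}=\kappa\,(\theta|\theta')_o$ for all opposite $\theta,\theta'$.
\end{Prop}

\begin{proof}
For opposite chambers $c,z$ put $D(c,z)=m(v_c,v^z)-\kappa_im^X(v_c,v^z)$. We claim that $D(c,z)-D(d,z)$ does not depend on the chamber $z$ opposite to $c$ and $d$.

If $c,d$ share an $i$-panel, this follows from \eqref{eq persp} and Lemma \ref{lem residue}. If they share another panel, then $v_c=v_d$ and there is nothing to prove. In general, join $c$ to $d$ by a gallery. The claim holds on the dense set of those $z$ which are opposite to all chambers of the gallery, and hence for all $z$ by continuity. It follows that $D(c,z)$ is a function of $c$ plus a function of $z$.

Let $y\in C_x$. By \eqref{eq gromov} we can now write
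\begin{equation}\label{eq delta}
(f(v_c)|f(v^z))_y-\kappa_i\,(v_c|v^z)_x=U(c)+U'(z).
\end{equation}
For $z=s_xc$ both Gromov products vanish, by Proposition \ref{prop linear}. So $U'(s_xc)=-U(c)$. The Gromov product of $X$ is smooth on opposite pairs and non-negative. Therefore it is $O(\mathrm{dist}(c,d)^2)$ at the pair $(v_c,v^{s_xd})$, as $d\to c$. The Gromov product of $Y$ is non-negative, so \eqref{eq delta} gives
\[
U(c)-U(d)\geq-C\,\mathrm{dist}(c,d)^2
\]
for nearby chambers. Exchanging $c$ and $d$, we see that $U$ has vanishing derivative. The chamber set is connected, so $U$ is constant and \eqref{eq delta} is zero.

Compare this identity at $(x,y)$ and at $(o,y_0)$, using \eqref{eq gromov}. We find that $b_{f(\theta)}(y)-\kappa_ib_\theta(x)$ takes a single value $a_i$ on all vertices $\theta$ of type $\xi_i$. Choose an apartment $A$ through $o$ and $x$. Since $m=0$ on $V_A$, equation \eqref{eq evaluate} shows that $v\mapsto B_v(y)$ is linear on $V_A$, and so is $v\mapsto B^X_v(x)$. The vertices of type $\xi_i$ in $A$ sum to zero and span $V_A$. Hence $a_i=0$ and $B_v(y)=\kappa_iB^X_v(x)$ on $V_A$. Taking $x\neq o$, we conclude that $\kappa:=\kappa_i$ does not depend on $i$.

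This proves \eqref{eq busemann} at the vertices. By \eqref{eq evaluate} both sides are additive on the cone over each chamber, so it holds for all $\theta$. Given opposite $\theta,\theta'$, take $x$ on a geodesic joining them. Then \eqref{eq evaluate} and \eqref{eq busemann} give $m(\theta,\theta')=\kappa\,m^X(\theta,\theta')$, which is the second claim.

In particular $\kappa\geq0$. If $\kappa$ were zero, the images of all opposite pairs would make the angle $\pi$ at $y_0$. This contradicts Proposition \ref{prop linear}, by which only the pairs $\theta,s_o\theta$ do so.
\end{proof}

\section{Extension to the interior}

\subsection{Unique flats}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Let $y\in C_x$ and $y'\in C_{x'}$, and choose an apartment $A$ through $x$ and $x'$. By Proposition \ref{prop linear}, both $y$ and $y'$ lie on the unique flat with boundary $f(A)$. Lemma \ref{lem flat} and \eqref{eq busemann} give $y'-y=\kappa(x'-x)$ in $V_A$. So each $C_x$ is a single point. The map $x\mapsto C_x$ multiplies distances by $\kappa$ and has boundary map $f$.
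\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
A center would have distance exactly $\pi/2$ from all points of the unit sphere $f(A)$. Together with $f(A)$ it would span a hemisphere of dimension $r$ in the Tits boundary. By Kleiner's theorem \cite[Thm.~C]{Kleiner}, a cocompact Hadamard manifold whose Tits boundary has dimension at least $r$ contains a flat of dimension $r+1$. So $f$ has no center. In an analytic Hadamard manifold, two different parallel $r$-flats lie in an $(r+1)$-flat \cite{BGS}. Hence Theorem \ref{thmB}(1) applies.
\end{proof}

\subsection{Targets with a lower curvature bound}

We now prove Theorem \ref{thmB}(2). Rescaling $Y$ multiplies $\kappa$ and $1/a$ by the same factor, so we may assume $\sec_Y\geq-b^2$. Let $\Psi:\p\to T_{y_0}Y$ be given by Proposition \ref{prop linear}.

For $v,w\in\p$ let $J_{v,w}$ be the Jacobi field along $t\mapsto\exp(t\Psi v)$, $t\geq0$, with $J(0)=0$ and $J'(0)=\Psi w$. For $\lambda\in\R$ we call $(v,w)$ \emph{$\lambda$-standard} if $J_{v,w}(t)$ is $\sinh(\lambda t)/\lambda$ times the parallel transport of $\Psi w$. For $\lambda=0$ this factor is $t$. Given $v$ and $\lambda$, such vectors $w$ form a linear subspace of $\p$. We call a root $\beta$ \emph{standard} if $(kH,kw)$ is $\beta(H)$-standard for all $k\in K$, $w\in\p_\beta$ and $H\in\am$ with $\beta(H)\geq0$.

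\begin{Lem}\label{lem transfer}
Let $k\in K$ and $w\in\p_\beta$. If $(kH_1,kw)$ is $\beta(H_1)$-standard for one $H_1\in\am$ with $\beta(H_1)>0$, then $(kH,kw)$ is $\beta(H)$-standard for all $H$ with $\beta(H)\geq0$.
\end{Lem}

\begin{proof}
We may assume $k=e$. Choose $Z\in\kk_\beta$ with $[Z,H]=\beta(H)w$ for all $H\in\am$. The maps $E_s(H)=\exp\big(\Psi\,\Ad(e^{sZ})H\big)$ parametrize flats, by Proposition \ref{prop linear}, and they all agree on $\ker\beta$. Their variation field $J=\partial_sE_s|_{s=0}$ satisfies $J(tH)=\beta(H)J_{H,w}(t)$.

Call a vector field along $E_0$ \emph{invariant} if it is parallel along all lines with direction in $\ker\beta$. Suppose a variation of $E_0$ moves each such line through lines parallel to it. Then its variation field is a bounded Jacobi field along these lines, hence invariant. This applies to $J$. It also applies to the variation given by the midpoints of $E_0(H-\varepsilon H_1)$ and $E_s(H+\varepsilon H_1)$, because two parallel lines bound a flat strip. The field of this second variation is $\frac12(J+\varepsilon\nabla_{H_1}J)+O(\varepsilon^2)$. Letting $\varepsilon\to0$, we see that $\nabla_{H_1}J$ is invariant too.

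By assumption $\nabla_{H_1}J=\beta(H_1)\coth\beta(H)\,J$ at the points $H$ of the ray $\R_+H_1$. Both sides are invariant, so this holds on the whole half-space $\beta>0$. Hence $J/\sinh\beta$ is parallel on this half-space, and its limit at the origin is $\Psi w$. This is the claim for $\beta(H)>0$. The case $\beta(H)=0$ follows by continuity.
\end{proof}

\begin{Lem}\label{lem long}
We have $\kappa\geq1$. If $\kappa=1$, then the longest roots are standard.
\end{Lem}

\begin{proof}
Let $\alpha$ be a longest root, let $h=\alpha/b$, and let $w\in\p_\alpha$ be a unit vector. For $k\in K$, the vectors $kh$ and $kw$ span a totally geodesic hyperbolic plane of curvature $-b^2$. Two different points $\theta,\theta'$ of its boundary are opposite. If $\psi$ is their angle at $o$, then
\[
(\theta|\theta')_o=-\tfrac1b\log\sin(\psi/2).
\]
The rays from $y_0$ to $f(\theta)$ and $f(\theta')$ also meet at the angle $\psi$. Let $\psi_t$ be the comparison angle, in curvature $-b^2$, of their points at time $t$. By Toponogov's theorem, $\psi_t$ is non-increasing and at most $\psi$. Its limit $\psi_\infty$ satisfies
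\[
(f(\theta)|f(\theta'))_{y_0}=-\tfrac1b\log\sin(\psi_\infty/2).
\]
Proposition \ref{prop moebius} now gives $\kappa\geq1$.

If $\kappa=1$, then $\psi_t=\psi$ for all $t$. Letting $\psi\to0$, we find that $J=J_{kh,kw}$ has length $\sinh(bt)/b$. We have $J'=SJ$, where $S$ is the Hessian of the distance from $y_0$, and $S\leq b\coth(bt)$ by the curvature bound. Since $\langle SJ,J\rangle=b\coth(bt)|J|^2$, it follows that $J'=b\coth(bt)J$. So $(kh,kw)$ is $b$-standard, and Lemma \ref{lem transfer} finishes the proof.
\end{proof}

\begin{Lem}\label{lem all}
If $\kappa=1$, then all roots are standard.
\end{Lem}

\begin{proof}
We use descending induction on the length. Let $\beta$ be a root which is not a longest one. Since the root system is irreducible of rank at least two, there is a root $\alpha$, not proportional to $\beta$, with $|\alpha|>|\beta|$ and $\langle\alpha,\beta\rangle>0$.\footnote{In type $BC_r$ take $\alpha=2e_1$ for $\beta=e_1+e_2$, and $\alpha=e_1+e_2$ for $\beta=e_1$.} Then $\delta=\alpha-\beta$ is a root, and $\langle\alpha,\delta\rangle>0$. Choose $H_1\in\ker\delta$ with $\lambda:=\beta(H_1)>0$. Let $L\subset\p$ be the subspace of those $w$ for which $(H_1,w)$ is $\lambda$-standard.

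The root $\alpha$ is standard and $\alpha(H_1)=\lambda$. So $L$ contains $k\p_\alpha$ for every $k\in K$ which fixes $H_1$. Differentiating, we see that $L$ contains
\[
[\kk_\delta,\p_\alpha]\subset\p_\beta+\p_{\alpha+\delta}.
\]
If $\alpha+\delta$ is a root, it is longer than $\alpha$, so $\p_{\alpha+\delta}\subset L$ by induction. The space $[\g_{-\delta},\g_\alpha]$ is non-zero, as $\langle\alpha,\delta\rangle>0$, and it is $M$-invariant. By irreducibility it equals $\g_\beta$. So $[\kk_\delta,\p_\alpha]$ projects onto $\p_\beta$, and therefore $\p_\beta\subset L$. The same argument applies to $\Psi\circ\Ad(k)$ for every $k\in K$. By Lemma \ref{lem transfer}, $\beta$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
The inequality is Lemma \ref{lem long}. Assume $\kappa=1$ and put $F=\exp_{y_0}\circ\Psi\circ\exp_o^{-1}$. By Proposition \ref{prop linear} and Lemma \ref{lem all}, the Jacobi fields which describe $d\exp_{y_0}$ on $\Psi(\p)$ are given by the same formulas as those which describe $d\exp_o$. So $F$ preserves the Riemannian metrics, and in particular it is $1$-Lipschitz. It sends the ray from $o$ to $\theta$ to the ray from $y_0$ to $f(\theta)$. Hence $b_{f(\theta)}\circ F\leq b_\theta$.

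Let $x\in X$ and $\theta\in\di X$, and put $\theta'=s_x\theta$. By Proposition \ref{prop moebius},
\[
b_\theta(x)+b_{\theta'}(x)=m^X(\theta,\theta')=m(\theta,\theta')\leq b_{f(\theta)}(F(x))+b_{f(\theta')}(F(x)).
\]
Therefore $b_{f(\theta)}\circ F=b_\theta$ for all $\theta$. Given $x\neq x'$, let $\theta$ be the endpoint of the ray from $x$ through $x'$. Then
\[
d(x,x')=b_\theta(x)-b_\theta(x')\leq d(F(x),F(x')).
\]
So $F$ is an isometric embedding with boundary map $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
For $\theta\in\di X$ put $z_t=\varphi(\gamma_{o\theta}(t))$. For large $t$ and $t\leq s\leq2t$, the comparison angle of $z_t,z_s$ at $\varphi(o)$ is $O(t^{-1/2})$, uniformly in $\theta$. Summing over dyadic scales, we see that $z_t$ converges to a point $f(\theta)\in\di Y$. We also see that $z_t$ has distance $O(\sqrt t)$ from the point at time $t$ on the ray from $\varphi(o)$ to $f(\theta)$. It follows that $f$ is continuous and preserves Tits angles.

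Let $\theta'$ be opposite to $\theta$, with corresponding points $z_t'$. Normalizing at $\varphi(o)$, we have $b_{f(\theta)}(z)=\lim_{t\to\infty} d(z,z_t)-d(\varphi(o),z_t)$. Hence, for all $z\in Y$,
\[
b_{f(\theta)}(z)+b_{f(\theta')}(z)\geq\limsup_{t\to\infty}\ d(z_t,z_t')-d(\varphi(o),z_t)-d(\varphi(o),z_t')\geq-2(\theta|\theta')_o-C,
\]
with $C$ independent of $\theta,\theta'$. If $f$ has no center, then \eqref{eq gromov} and Proposition \ref{prop moebius} give $\kappa\,(\theta|\theta')_o\leq(\theta|\theta')_o+C'$. As $(\theta|\theta')_o$ is unbounded, $\kappa\leq1$. By Theorem \ref{thmB}(2) we get $\kappa=1$ and an isometric embedding $F$ with boundary map $f$. The distance estimate follows from the first paragraph.
\end{proof}

\subsection{Symmetric targets}

The following example shows that the hypotheses of Theorem \ref{thmB} cannot simply be dropped.

\begin{Example}\label{ex}\normalfont
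Let $\lambda>1$ and $Y=X\times\lambda X$, where the metric of the second factor is multiplied by $\lambda$. Let $f(\theta)$ be the endpoint of the ray which runs towards $\theta$ with equal speeds in the two factors. Then $f$ is a Tits embedding, and
\[
b_{f(\theta)}(x_1,x_2)=\tfrac1{\sqrt2}\big(b_\theta(x_1)+\lambda\, b_\theta(x_2)\big).
\]
So the functions $\mathcal B_x$ are proper, $f$ has no center, and $\kappa=(1+\lambda)/\sqrt2$. An extension of $f$ would have to send $x$ to a point which lies on a geodesic from $f(\theta)$ to $f(s_x\theta)$ for every $\theta$. The only such point is $(x,x)$. But the rays of the diagonal have different speeds in the two factors. Hence $f$ does not extend.
\end{Example}

In this example the barycenters still form a totally geodesic copy of $X$. This is always the case when the target is symmetric.

\begin{Prop}\label{prop sym}
Let $Y$ be a symmetric space and let $f:\di X\to\di Y$ be a Tits embedding without center. Then each $C_x$ is a single point $F(x)$. The map $F:X\to Y$ multiplies distances by a positive constant, and $b_{f(\theta)}\circ F=\kappa\,b_\theta$ for all $\theta$.
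\end{Prop}

\begin{proof}
The function $\mathcal B_x$ is convex, proper and real analytic, so it has a unique minimum point $F(x)$. By Lemma \ref{lem proper}, $F$ is continuous. By Proposition \ref{prop linear}, the geodesic symmetry of $Y$ at $F(x)$ satisfies $s_{F(x)}\circ f=f\circ s_x$. It therefore carries $F(x')$ to $F(s_xx')$. So $F$ preserves midpoints, and hence it is an affine map. The pullback of the metric of $Y$ is then parallel, and by irreducibility it is a constant multiple of the metric of $X$. The formula for the Busemann functions is \eqref{eq busemann}, and it shows that $F$ is not constant.
\end{proof}

\end{document}
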